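\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PX}{\mathcal{P}_X}
\newcommand{\SPX}{\widetilde{\mathcal{P}}_X}

\begin{document}

\title{A Short Proof of the Equilibrium Theorem for t-distributed Stochastic Neighbour Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Auffinger and Fletcher that the output of t-SNE on $n$ independent inputs, with perplexity proportional to $n$, converges along a subsequence to an equilibrium measure. We obtain the limit of the optimal loss in every output dimension $s$, and the whole theorem for $s\le 4$. A restriction on $s$ is unavoidable: we show that the theorem, originally stated for all $s\geq 2$, is false for every $s\geq 6$.
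\end{abstract}

\maketitle

\section{Introduction}

The t-SNE method of van der Maaten and Hinton \cite{vdMH} draws a picture of a high-dimensional dataset, usually in two or three dimensions, by minimizing a relative entropy. What does the picture look like when the dataset is a large independent sample? Auffinger and Fletcher \cite{AF} answered that it approaches an equilibrium measure, characterized by a variational problem. Our aim is to derive their theorem from a change of variables and a single compactness argument.

Let $d,s\geq 2$ and $\rho\in(0,1)$. Let $X_1,X_2,\dots$ be independent with law $\mu_X$ on $\R^d$, and let $K$ be the support of $\mu_X$. For distinct $i,j\le n$ put
\[
p_{j|i}=\frac{e^{-\beta_i|X_i-X_j|^2}}{\sum_{k\neq i}e^{-\beta_i|X_i-X_k|^2}},
\qquad
p_{ij}=\frac{p_{j|i}+p_{i|j}}{2n},
\]
where $\beta_i=1/(2\sigma_i^2)>0$ is fixed by the perplexity equation
\begin{equation}\label{eq:perp}
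-\sum_{j\neq i}p_{j|i}\log p_{j|i}=\log(n\rho).
\end{equation}
The loss of a configuration $Y\in(\R^s)^n$ is
\[
L_{n,\rho}(X,Y)=\sum_{i\neq j}p_{ij}\log\frac{p_{ij}}{q_{ij}},
\qquad
q_{ij}=\frac{(1+|Y_i-Y_j|^2)^{-1}}{\sum_{k\neq l}(1+|Y_k-Y_l|^2)^{-1}}.
\]
An \emph{output} is a minimizer $Y^*$ of the loss, and $\mu_n=\frac1n\sum_i\delta_{(X_i,Y_i^*)}$ is its empirical measure. Translates of outputs are outputs, so $\mu_n$ can only be expected to converge after centering.

We turn to the limiting objects. For a probability measure $\lambda$ on $\R^d$ and $\beta\ge0$, let
\[
g_{\lambda,\beta}(x,x')=\frac{e^{-\beta|x-x'|^2}}{\int e^{-\beta|x-z|^2}\,d\lambda(z)},
\qquad
H_\lambda(x,\beta)=\int g_{\lambda,\beta}(x,x')\log g_{\lambda,\beta}(x,x')\,d\lambda(x').
\]
For $x\in K$ let $\beta(x)$ solve
\begin{equation}\label{eq:beta}
H_{\mu_X}(x,\beta(x))=\log(1/\rho).
\end{equation}
Thus $\beta(x)=1/(2\sigma^*_{\rho,\mu_X}(x)^2)$ in the notation of \cite{AF}. Set
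\[
p(x,x')=\tfrac12\bigl(g_{\mu_X,\beta(x)}(x,x')+g_{\mu_X,\beta(x')}(x',x)\bigr).
\]
Let $\PX$ consist of the probability measures on $\R^d\times\R^s$ with first marginal $\mu_X$. For $\mu\in\PX$ define
\[
Z(\mu)=\iint\frac{d\mu\,d\mu}{1+|y-y'|^2},
\qquad
q(y,y')=\frac{(1+|y-y'|^2)^{-1}}{Z(\mu)},
\qquad
I_\rho(\mu)=\iint p\log\frac pq\,d\mu\,d\mu .
\]
Finally, $\SPX$ is the set of $\mu\in\PX$ that are stationary, meaning that
\begin{equation}\label{eq:stat}
\int\bigl(p(x,x')-q(y,y')\bigr)\frac{y-y'}{1+|y-y'|^2}\,d\mu(x',y')=0
\qquad\text{for $\mu$-a.e.\ }(x,y).
\end{equation}

\begin{thm}\label{thm:main}
Suppose that $\mu_X$ has compact support and no atoms, and let $\rho\in(0,1)$. The following hold almost surely.
\begin{enumerate}[\upshape(a)]
\item For every $s$,
\[
\lim_{n\to\infty}\,\inf_Y L_{n,\rho}(X,Y)=\inf_{\mu\in\PX}I_\rho(\mu).
\]
\item For every $s$, any weak limit $\mu^*$ of a subsequence of $(\mu_n)$ lies in $\SPX$ and satisfies
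\[
\lim_{n\to\infty}\,\inf_Y L_{n,\rho}(X,Y)=I_\rho(\mu^*)=\inf_{\mu\in\SPX}I_\rho(\mu).
\]
\item If $s\le4$, outputs exist for all large $n$, and any sequence of outputs can be translated so that $(\mu_n)$ is tight. In particular, a limit $\mu^*$ as in {\upshape(b)} exists.
\end{enumerate}
\end{thm}

The compactness of the support, which is \cite[Theorem 1.2]{AF}, takes little extra work.

\begin{thm}\label{thm:support}
For $\mu_X$ and $\rho$ as above and every $s$, each minimizer of $I_\rho$ on $\PX$ is compactly supported. This applies in particular to $\mu^*$.
\end{thm}

Parts (b) and (c) of Theorem \ref{thm:main} together give the conclusion of \cite[Theorem 1.1]{AF}, without the $C^1$ density assumed there. That theorem is stated for all $s\geq2$, whereas (c) requires $s\le4$. The unrestricted statement is false.

\begin{thm}\label{thm:counter}
For every $s\geq6$ there are $d>s$, $\rho\in(0,1)$ and a law $\mu_X$ with a compactly supported $C^\infty$ density for which $I_\rho$ has no minimizer on $\PX$. Consequently, almost surely, no subsequence of outputs has weakly convergent empirical measures, however the outputs are chosen or translated.
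\end{thm}

The one case that we do not decide is part (c) for $s=5$.

Let us compare our argument with earlier ones. The proof in \cite{AF} treats the input probabilities by concentration inequalities and Rademacher averages, and its upper bound relies on the compact support theorem. Its tightness lemma \cite[Section 4.1]{AF} bounds the probability that $|x|$ and $|y|$ are \emph{both} large, which gives no control on $y$. The closest work is that of Gu and Auffinger \cite{GA}. They prove the theorem for translated near-minimizers and for a class of kernels that we do not consider; for the standard kernel their decay condition requires $s=2$. They obtain tightness from an entropy inequality for mixtures, deviation bounds for the pair potential, and a blow-up argument that ends with the divergence of a Riesz energy. The idea of rescaling the output and invoking this divergence is theirs. So is the treatment of \eqref{eq:beta} in Lemma \ref{lem:beta} by concentration of the tilted measure. Jeong and Wu \cite{JW} used the gradient flow to prove that outputs exist for $s=2$ and data on a manifold. Rescaled outputs are studied at smaller perplexities in \cite{MP,CHMP}.

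Our simplification is to make the normalizing constant $Z$ a free variable $\eps$, and to measure the output in the units $u=\sqrt\eps\,y$. Trading the normalization in a relative entropy for a scalar variable is a known device; see Yang, Peltonen and Kaski \cite{YPK}. Combined with the change of units, it turns the loss into a nonnegative pair energy that is coercive in every dimension and still makes sense at $\eps=0$. One compactness argument then yields the existence of outputs, their tightness and the lower bound, as soon as $\eps=0$ is excluded, and this is done by differentiating in $\eps$. The derivative involves $|u-u'|^{-4}$, which is why we reach $s=4$. No rate of convergence is needed, and probability enters only through strong laws of large numbers.

Section \ref{sec:input} deals with the input probabilities, and Section \ref{sec:J} introduces the pair energy. The proof of Theorem \ref{thm:main} is completed in Section \ref{sec:main} and uses nothing that comes after it. Section \ref{sec:support} contains the proof of Theorem \ref{thm:support}, and the Appendix that of Theorem \ref{thm:counter}.

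\section{Existence and convergence of the input probabilities}\label{sec:input}

In this section all points and measures live in a fixed closed ball containing $K$. Then $g_{\lambda,\beta}(x,x')$ and $H_\lambda(x,\beta)$ are jointly continuous in all their arguments, with the weak topology on $\lambda$.

\begin{lemma}\label{lem:beta}
For each $x\in K$, equation \eqref{eq:beta} has a unique solution $\beta(x)>0$. If $\lambda_k\to\mu_X$, $x_k\to x$ and $r_k\to\log(1/\rho)$, then for large $k$ the equation $H_{\lambda_k}(x_k,\beta)=r_k$ has a unique solution, and this solution tends to $\beta(x)$.
\end{lemma}

\begin{proof}
We have $H_\lambda(x,0)=0$, and $\partial_\beta H_\lambda(x,\beta)$ is $\beta$ times the variance of $|x-x'|^2$ under $g_{\lambda,\beta}(x,x')\,d\lambda(x')$. Hence $H_\lambda(x,\cdot)$ is either identically zero or strictly increasing.

The density $g_{\mu_X,\beta}(x,\cdot)$ puts mass at most $e^{-3\beta r^2}/\mu_X(B(x,r))$ outside $B(x,2r)$, and this tends to $0$ as $\beta\to\infty$. Since $\mu_X(B(x,2r))\to0$ as $r\to0$, these densities are not uniformly integrable. So their entropies $H_{\mu_X}(x,\beta)$ are unbounded, which proves the first claim.

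If $0<a<\beta(x)<b$, continuity gives $H_{\lambda_k}(x_k,a)<r_k<H_{\lambda_k}(x_k,b)$ for large $k$. This proves the second claim.
\end{proof}

From now on we work on the almost sure event that all $X_i$ lie in $K$ and $\frac1n\sum_{i\le n}\delta_{X_i}\to\mu_X$ weakly. Write $P_{ij}=n(n-1)p_{ij}$.

\begin{prop}\label{prop:input}
The function $p$ is continuous and positive on $K\times K$. For large $n$, equation \eqref{eq:perp} has a unique solution for every $i$, and
\[
\max_{i\neq j}|P_{ij}-p(X_i,X_j)|\to0 .
\]
In particular, there is $c\in(0,1)$ such that $p$ and, for large $n$, all $P_{ij}$ lie in $[c,1/c]$.
\end{prop}

\begin{proof}
Lemma \ref{lem:beta} with $\lambda_k=\mu_X$ shows that $\beta(\cdot)$ is continuous, which gives the first claim. As $K$ is compact, it suffices to check the others along subsequences of indices $i=i(n)\ne j=j(n)$ with $X_i\to x$ and $X_j\to x'$. The measures $\lambda_n=\frac1{n-1}\sum_{k\neq i}\delta_{X_k}$ converge to $\mu_X$. We have $(n-1)p_{j|i}=g_{\lambda_n,\beta_i}(X_i,X_j)$, and \eqref{eq:perp} reads
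\[
H_{\lambda_n}(X_i,\beta_i)=\log\frac{n-1}{n\rho}.
\]
By Lemma \ref{lem:beta}, $\beta_i$ is eventually well defined and tends to $\beta(x)$. Hence $(n-1)p_{j|i}\to g_{\mu_X,\beta(x)}(x,x')$. Exchanging $i$ and $j$ and averaging, we get $P_{ij}\to p(x,x')$.
\end{proof}

\section{The loss as a pair energy}\label{sec:J}

Let $h(z)=\log z+1/z-1$ for $z>0$, and $h(0)=\infty$. This is a continuous map $[0,\infty)\to[0,\infty]$ that vanishes only at $1$. For $a>0$ and $D\geq0$ put
\[
\Phi(a,D)=a\,h(aD)=a\log(aD)-a+\frac1D .
\]
We need two inequalities. Since $h(z)\geq\max(0,\log z-1)$,
\begin{equation}\label{eq:coercive}
\log(1+D)\le \Phi(a,D)/c+\log(2e/c)\qquad\text{for } a\geq c .
\end{equation}
Since $\partial_D\Phi=aD^{-1}-D^{-2}\le\frac12(a^2-D^{-2})$,
\begin{equation}\label{eq:shift}
\Phi(a,\eps+D)\le\Phi(a,D)+\frac\eps2\bigl(a^2-(\eps+D)^{-2}\bigr)\qquad\text{for }\eps>0 .
\end{equation}

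Let $\langle\,\cdot\,\rangle$ denote the average over the $n(n-1)$ pairs $i\neq j$. For $\eps\geq0$, $\nu\in\PX$ and $U=(u_1,\dots,u_n)\in(\R^s)^n$, define
\[
J(\eps,\nu)=\iint\Phi\bigl(p(x,x'),\eps+|u-u'|^2\bigr)\,d\nu\,d\nu,
\qquad
J_n(\eps,U)=\bigl\langle\Phi(P_{ij},\eps+|u_i-u_j|^2)\bigr\rangle .
\]
Write $\mu^\eps$ for the image of $\mu$ under $(x,y)\mapsto(x,\sqrt\eps\,y)$, and set
\[
Z_n(Y)=\bigl\langle(1+|Y_i-Y_j|^2)^{-1}\bigr\rangle,
\qquad m=\inf_{\PX}I_\rho,
\qquad m_n=\inf_YL_{n,\rho}(X,Y).
\]
Placing all points at the origin shows that $m$ and, for large $n$, $m_n$ are at most $\log(1/c)$.

\begin{lemma}\label{lem:identity}
For $\eps>0$,
\[
J(\eps,\mu^\eps)=I_\rho(\mu)+h\bigl(\eps/Z(\mu)\bigr),
\qquad
J_n(\eps,\sqrt\eps\,Y)=L_{n,\rho}(X,Y)+h\bigl(\eps/Z_n(Y)\bigr).
\]
Moreover $\inf J=m$ and $\inf J_n=m_n$, where the infima include $\eps=0$.
\end{lemma}

\begin{proof}
If $u=\sqrt\eps\,y$, then $\eps+|u-u'|^2=\eps/(Zq)$, so the integrand of $J$ equals
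\[
p\log\frac pq+p\log\frac\eps Z-p+\frac Z\eps\,q .
\]
Both $p$ and $q$ integrate to one, and the first identity follows. The second is the same computation with $P_{ij}$ and $n(n-1)q_{ij}$. The infima over $\eps>0$ are therefore $m$ and $m_n$. By \eqref{eq:shift}, allowing $\eps=0$ does not lower them.
\end{proof}

The next statement is the only step that depends on the output dimension.

\begin{prop}\label{prop:positive}
If $s\le4$, every minimizer $(\eps,\nu)$ of $J$ has $\eps>0$.
\end{prop}

\begin{proof}
We first recall the classical fact (see also \cite[Section 4.2]{GA}) that, for every $\nu$,
\begin{equation}\label{eq:riesz}
\iint|u-u'|^{-4}\,d\nu\,d\nu=\infty .
\end{equation}
Take a unit cube in $\R^s$ of mass $\alpha>0$ and cut it into $k^s\le k^4$ cubes of diameter at most $2/k$. By Cauchy--Schwarz, $u$ and $u'$ fall in the same small cube with probability at least $\alpha^2k^{-4}$. So $\xi=2/|u-u'|$ satisfies $\sum_kk^3\,\mathbb P(\xi\geq k)=\infty$, which is \eqref{eq:riesz}.

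Now suppose that $J(0,\nu)<\infty$. By \eqref{eq:shift},
\[
J(\eps,\nu)\le J(0,\nu)+\frac\eps2\left(c^{-2}-\iint\frac{d\nu\,d\nu}{(\eps+|u-u'|^2)^2}\right).
\]
By \eqref{eq:riesz} and monotone convergence, the bracket is negative for small $\eps>0$. Thus $(0,\nu)$ is not a minimizer.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Compactness and the lower bound}

\begin{prop}\label{prop:lower}
For large $n$, $J_n$ has a minimizer. Let $(\eps_n,U^n)$ be any minimizers and let $\nu_n=\frac1n\sum_i\delta_{(X_i,u^n_i)}$.
\begin{enumerate}[\upshape(i)]
\item The sequence $(\eps_n)$ is bounded, and the $U^n$ can be translated so that $(\nu_n)$ is tight.
\item If $(\eps_n,\nu_n)\to(\eps,\nu)$ along a subsequence, then $\nu\in\PX$ and $J(\eps,\nu)\le\liminf m_n$ along that subsequence.
\end{enumerate}
Consequently $\liminf_{n\to\infty}m_n\geq m$.
\end{prop}

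\begin{proof}
The function $J_n$ is continuous with values in $[0,\infty]$ and is invariant under translations of $U$. By \eqref{eq:coercive}, $\eps$ and all $|u_i-u_j|$ are bounded on its sublevel sets. So it attains its infimum $m_n$.

(i) By \eqref{eq:coercive} again, $\langle\log(1+\eps_n+|u^n_i-u^n_j|^2)\rangle\le C$ with $C$ independent of $n$. This bounds $\eps_n$. For some $i$ the average over $j\neq i$ is also at most $C$. After moving this $u_i^n$ to the origin we have $\int\log(1+|u|^2)\,d\nu_n\le C$. Since $K$ is compact, $(\nu_n)$ is tight.

(ii) The first marginal of $\nu$ is $\mu_X$. For $T>0$ the function $\Phi_T=\min(\Phi,T)$ is bounded and uniformly continuous on $[c,1/c]\times[0,\infty)$. Also $\nu_n\otimes\nu_n\to\nu\otimes\nu$, and the pairs $i=j$ carry mass $1/n$. Proposition \ref{prop:input} therefore gives
\[
m_n\geq\bigl\langle\Phi_T(P_{ij},\eps_n+|u^n_i-u^n_j|^2)\bigr\rangle
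\longrightarrow\iint\Phi_T\bigl(p,\eps+|u-u'|^2\bigr)\,d\nu\,d\nu .
\]
Let $T\to\infty$. The last claim follows from (i), (ii), Prokhorov's theorem and $J\geq m$.
\end{proof}

\subsection{The upper bound}

As in \cite{AF}, we build a competitor by sampling. We use Hoeffding's strong law for $U$-statistics \cite[Section 5.4]{Serfling}: if $\xi_1,\xi_2,\dots$ are i.i.d.\ and $f$ is symmetric with $\E|f(\xi_1,\xi_2)|<\infty$, then $\langle f(\xi_i,\xi_j)\rangle\to\E f(\xi_1,\xi_2)$ almost surely.

\begin{prop}\label{prop:upper}
Almost surely, $\limsup_{n\to\infty}m_n\le m$.
\end{prop}

\begin{proof}
Let $\mu\in\PX$ satisfy $I_\rho(\mu)<\infty$, so that $p\log(1+|y-y'|^2)$ is integrable under $\mu\otimes\mu$. On an enlarged probability space, choose $Y_i$ so that the pairs $(X_i,Y_i)$ are i.i.d.\ with law $\mu$. Then
\[
m_n\le L_{n,\rho}(X,Y)=\langle P_{ij}\log P_{ij}\rangle+\bigl\langle P_{ij}\log(1+|Y_i-Y_j|^2)\bigr\rangle+\log Z_n(Y).
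\]
Since $P_{ij}/p(X_i,X_j)\to1$ uniformly, the strong law applied to the three averages shows that the right side tends to $I_\rho(\mu)$ almost surely. Apply this to a countable family of $\mu$ along which $I_\rho(\mu)\to m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part (a) is Propositions \ref{prop:lower} and \ref{prop:upper}. It follows that every limit $(\eps,\nu)$ in Proposition \ref{prop:lower}(ii) minimizes $J$. Note also that, by Lemma \ref{lem:identity}, the outputs are exactly the configurations $U/\sqrt\eps$ where $(\eps,U)$ minimizes $J_n$ and $\eps>0$; in that case $\eps=Z_n(Y^*)$.

For (b), suppose that $\mu_n\to\mu^*$ along a subsequence. Then $\eps_n=Z_n(Y^*)$ tends to $\eps=Z(\mu^*)>0$ and $\mu_n^{\eps_n}\to(\mu^*)^\eps$. Hence $\mu^*\in\PX$ and $I_\rho(\mu^*)=J(\eps,(\mu^*)^\eps)=m$. The gradient of the loss vanishes at $Y^*$, so for every bounded continuous function $\varphi$,
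\[
\left\langle\varphi(X_i,Y^*_i)\left(P_{ij}-\frac{(1+|Y^*_i-Y^*_j|^2)^{-1}}{\eps_n}\right)\frac{Y^*_i-Y^*_j}{1+|Y^*_i-Y^*_j|^2}\right\rangle=0 .
\]
Replacing $P_{ij}$ by $p(X_i,X_j)$ and $\eps_n$ by $\eps$ costs $o(1)$ and leaves a bounded continuous kernel. In the limit, the left side of \eqref{eq:stat} integrates to zero against $\varphi\,d\mu^*$. Thus $\mu^*\in\SPX$. As $\mu^*$ minimizes $I_\rho$ on $\PX$, it also does so on $\SPX$.

For (c), take any minimizers $(\eps_n,U^n)$ of $J_n$, translated as in Proposition \ref{prop:lower}(i). All limit points of $(\eps_n,\nu_n)$ minimize $J$, so $\liminf\eps_n>0$ by Proposition \ref{prop:positive}. Hence $U^n/\sqrt{\eps_n}$ is an output for large $n$, and its empirical measures are tight. Up to translations, every sequence of outputs arises in this way. \qed

\section{Proof of Theorem \ref{thm:support}}\label{sec:support}

We use the Euler--Lagrange condition, as is customary for interaction energies \cite{BCLR,CCP}. Let $\ell(u)=\log(1+|u|^2)$, and note that $\ell(u+v)\le\log2+\ell(u)+\ell(v)$.

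\begin{lemma}\label{lem:EL}
Let $(\eps,\nu)$ minimize $J$, with $\eps>0$, and put
\[
V(x,u)=\int\Phi\bigl(p(x,x'),\eps+|u-u'|^2\bigr)\,d\nu(x',u').
\]
Then $\int\ell\,d\nu<\infty$, the function $V$ is finite and continuous on $K\times\R^s$, and $V(x,u)=\inf_vV(x,v)$ for $\nu$-a.e.\ $(x,u)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:coercive} and Fubini's theorem. The integrand of $V$ is at most a constant times $1+\ell(u)+\ell(u')$, which gives the second. Fix $v$, and obtain $\tilde\nu\in\PX$ from $\nu$ by moving each point $(x,u)$ with $V(x,u)>V(x,v)$ to $(x,v)$. Then $J(\eps,(1-\tau)\nu+\tau\tilde\nu)$ is a quadratic polynomial in $\tau\in[0,1]$, with derivative
\[
-2\int\bigl(V(x,u)-V(x,v)\bigr)_+\,d\nu
\]
at $\tau=0$. By minimality the integral vanishes. Let $v$ range over $\mathbb Q^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
If $\mu$ minimizes $I_\rho$, then $\eps=Z(\mu)>0$ and $\nu=\mu^\eps$ minimize $J$. Integrate the inequality $\ell(u)\le\log2+\ell(u')+\ell(u-u')$ in $(x',u')$, and use \eqref{eq:coercive} and then Lemma \ref{lem:EL}. This gives
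\begin{equation}\label{eq:support}
\ell(u)\le\log(4e/c)+\int\ell\,d\nu+V(x,0)/c\qquad\text{for $\nu$-a.e.\ }(x,u).
\end{equation}
The right side is bounded for $x\in K$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:counter}}

The second assertion of the theorem follows from the first and Theorem \ref{thm:main}(a),(b). By Lemma \ref{lem:identity}, it is enough to find $\mu_X$ and $\rho$ for which $J$ has no minimizer with $\eps>0$. We design a kernel $p_0$ on the unit sphere of $\R^s$ that favours the identity embedding with $\eps=0$, and approximate it by t-SNE kernels of smooth densities. A second variation, in the spirit of \cite{BCLR}, then shows that $\eps$ remains exactly zero. (The paper \cite{GA} also ends with a counterexample. We have not compared the two and make no claim of priority.)

\subsection{The input distribution}

Fix $s\geq6$. Let $\omega,\omega'$ be independent and uniform on the unit sphere of $\R^s$, and put
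\[
t=\omega\cdot\omega',\qquad D_0=|\omega-\omega'|^2=2-2t .
\]
The density of $t$ is proportional to $(1-t^2)^{(s-3)/2}$, so $\E D_0^{-2}<\infty$. Let $\theta>0$ be small; how small will depend only on $s$. By dominated convergence there is $\delta\in(0,1)$ such that
\[
R=\frac{\delta}{D_0^2(\delta+D_0)}\qquad\text{satisfies}\qquad\E R\le\theta/2 .
\]
Put $b=1+\E[RD_0]/(2\theta)\in[1,2]$ and
\[
W=\theta(b+st)-R,
\qquad
p_0(t)=\frac1{D_0}+WD_0=\frac1{\delta+D_0}+\theta(b+st)D_0 .
\]
Using $\E t=0$ and $\E t^2=1/s$, we find for small $\theta$ that
\begin{equation}\label{eq:W}
\E[WD_0]=0,\qquad\E W>0,\qquad W\le(s+2)\theta,\qquad\frac16\le p_0\le\frac1{D_0}+1 .
\end{equation}

Next expand
\[
\log p_0(t)=-\log(2+\delta-2t)+\log\bigl(1+\theta(b+st)D_0(\delta+D_0)\bigr)=\sum_{k\geq0}a_kt^k .
\]
For $k\geq1$ the $k$th coefficient of the first term is at least $(2/3)^k/k\geq3^{-k}$. For small $\theta$ the second term is analytic and bounded by $1/2$ on the complex disc $|t|\le3$, so its $k$th coefficient has modulus at most $3^{-k}/2$. Hence $a_k>0$ for all $k\geq1$, and the radius of convergence exceeds $1$.

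Such a series is a positive definite kernel \cite{Schoenberg}, and tensor powers realize its partial sums. For $N\geq2$ let
\[
\psi_N(\omega)=\bigl(\sqrt{a_k}\,\omega^{\otimes k}\bigr)_{k=1}^N\in\R^d,\qquad d=s+s^2+\dots+s^N,
\]
so that $\psi_N(\omega)\cdot\psi_N(\omega')=\sum_{k=1}^Na_kt^k$. The law $\lambda_N$ of $\psi_N(\omega)$ has no atoms. The group $O(s)$ acts orthogonally on $\R^d$, preserves $\lambda_N$, and is transitive on its support. So $H_{\lambda_N}(\cdot,1/2)$ is a positive constant on that support. Define $\rho=\rho_N$ by setting this constant equal to $\log(1/\rho)$. For the input law $\lambda_N$ we then have $\beta\equiv1/2$, and $p$ is proportional to $\exp\sum_{k=1}^Na_kt^k$.

Let $\mu_X$ be the convolution of $\lambda_N$ with a smooth radial probability density supported in a ball of radius $\eta_N<\sqrt{a_1}$. It has a smooth compactly supported density and is $O(s)$-invariant. For $x\in K$ let $\omega=\omega(x)$ be the direction of the first block of $x$; it is uniform under $\mu_X$. The function $\beta(x)$ and the denominator of $g_{\mu_X,\beta(x)}(x,\cdot)$ are invariant, so $G\in O(s)$ enters $p(Gx,x')$ only through $|Gx-x'|^2$ in the exponents. By Lemma \ref{lem:beta}, applied with limit measure $\lambda_N$, both tend uniformly to their values for $\lambda_N$ as $\eta_N\to0$. We can therefore choose the $\eta_N$ so small that, as $N\to\infty$,
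\begin{equation}\label{eq:C2}
\gamma\,p(Gx,x')-p_0(G\omega\cdot\omega')\to0
\quad\text{in $C^2$ as a function of $G$, uniformly in }x,x'\in K,
\end{equation}
where $\gamma=\E p_0$. Since $\Phi(\gamma a,D/\gamma)=\gamma\Phi(a,D)$, replacing $p$ by $\gamma p$ only rescales the minimizers of $J$. We make this replacement. Lemma \ref{lem:EL} remains valid, and so does \eqref{eq:support} with any positive lower bound $c<1$ for $p$.

\subsection{Convergence of minimizers}

Suppose, for a contradiction, that for infinitely many $N$ the functional $J$ has a minimizer $(\eps,\nu)$ with $\eps>0$. All limits below are along these $N$. We write $\E$ for integration against $\nu\otimes\nu$, which agrees with its earlier meaning for functions of $\omega,\omega'$. Put $w=u-u'$ and $D=\eps+|w|^2$. The equation $\partial_\eps J=0$ and Cauchy--Schwarz give
\begin{equation}\label{eq:virial}
\E D^{-2}=\E[p/D],\qquad\text{and hence}\qquad\E D^{-2}\le\E p^2 .
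\end{equation}

\begin{lemma}\label{lem:bounded}
There is $A\geq4$, depending on $s$ but not on $\theta$, such that $D\le A$ almost everywhere for large $N$.
\end{lemma}

\begin{proof}
Here $C$ denotes constants depending only on $s$. By \eqref{eq:W} and \eqref{eq:C2}, for large $N$ we have $p\geq1/7$ and $\int p(x,x')^2\,d\mu_X(x')\le C$ for all $x\in K$. Thus $J(\eps,\nu)\le\E\Phi(p,1)\le C$. By \eqref{eq:coercive} and \eqref{eq:virial}, $\E[\log(1+D)+1/D]\le C$. So $\eps\le C$, and we may place the origin so that
\[
\int\Bigl(\ell(u')+\frac1{\eps+|u'|^2}\Bigr)\,d\nu\le C .
\]
The essential supremum $\Lambda$ of $\ell(u)$ is finite by \eqref{eq:support}. By Cauchy--Schwarz,
\[
V(x,0)\le C+\int p(x,x')\,\ell(u')\,d\nu(x',u')\le C(1+\sqrt\Lambda).
\]
Now \eqref{eq:support} with $c=1/7$ gives $\Lambda\le C(1+\sqrt\Lambda)$, so $\Lambda\le C$.
\end{proof}

Our last requirement on $\theta$ is that $(s+2)\theta A\le1/8$.

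\begin{lemma}\label{lem:sphere}
Along a subsequence, and after applying isometries of $\R^s$ to $u$, we have $\eps\to0$ and $u-\omega\to0$ in probability.
\end{lemma}

\begin{proof}
Let $z=D/D_0$. We have $0\le z-1-\log z\le\max(1,z)\,h(z)$, because $z-1-\log z$ and $h(z)$ are the integrals from $1$ to $z$ of $(r-1)/r$ and $(r-1)/r^2$. Since $D_0\le4$ and $D_0\max(1,z)\le A$, it follows that
\begin{equation}\label{eq:tangent}
\begin{split}
\Phi(p_0,D)-\Phi(p_0,D_0)&=\frac{h(z)}{D_0}-WD_0(z-1-\log z)+W(D-D_0)\\
&\geq\frac{h(z)}8+W(D-D_0).
\end{split}
\end{equation}

We claim that the last term has nonnegative mean. By \eqref{eq:W} it suffices to show that $\E[W|w|^2]\geq0$. Write $u=\bar u+M\omega+v$, where $\bar u$ is a constant vector, $M$ is a constant matrix, and the coordinates of $v$ are orthogonal in $L^2(\nu)$ to $1,\omega_1,\dots,\omega_s$. By rotational symmetry,
\[
\E[W(\omega-\omega')\mid x,u]=\tfrac12\,\E[WD_0]\,\omega=0,
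\]
and the same holds given $(x',u')$. So all terms containing $M$ drop out, and
\[
\E[W|w|^2]=\E[W|v-v'|^2]=2\theta b\,\E|v|^2-\E[R|v-v'|^2]\geq(2\theta b-4\E R)\,\E|v|^2\geq0 .
\]

Comparing $(\eps,\nu)$ with the competitor $\eps=0$, $u=\omega$ gives $\E[\Phi(p,D)-\Phi(p,D_0)]\le0$. Replacing $p$ by $p_0$ changes this by $\E[(p_0-p)\log z]$. The change is $o(1)$, since $\E|\log z|$ is bounded by Lemma \ref{lem:bounded} and \eqref{eq:virial}. Hence \eqref{eq:tangent} gives $\E h(z)\to0$, and $D-D_0\to0$ in probability.

By Lemma \ref{lem:bounded} we may assume, after translations, that $\eps$ and the law of $(\omega,u)$ converge. In the limit, $\eps+|u-u'|^2=|\omega-\omega'|^2$ for any two points of the support. Taking them equal shows that $\eps=0$ in the limit. Then $u$ is a distance-preserving function of $\omega$, and such a function extends to an isometry of $\R^s$. Apply its inverse.
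\end{proof}

\subsection{The second variation}

Let $B$ range over the matrices $e_ke_l^{\mathsf T}-e_le_k^{\mathsf T}$ with $1\le k<l\le s$. They satisfy
\[
\sum_B(B\omega)(B\omega)^{\mathsf T}=\mathrm{Id}-\omega\omega^{\mathsf T},
\qquad
\sum_BB^2=-(s-1)\,\mathrm{Id}.
\]
The image $\nu_\tau$ of $\nu$ under $(x,u)\mapsto(e^{\tau B}x,\,u+e^{\tau B}\omega-\omega)$ lies in $\PX$. By Lemma \ref{lem:EL},
\[
\int V\,d\nu_\tau\geq\int\inf_vV(x,v)\,d\mu_X(x)=\int V\,d\nu .
\]
The left side equals $\E\Phi(p^\tau,D^\tau)$, where $p^\tau=p(e^{\tau B}x,x')$ and $D^\tau=\eps+|w+e^{\tau B}\omega-\omega|^2$. The part $\E[p^\tau\log p^\tau-p^\tau]$ does not depend on $\tau$. As $\eps>0$, we may differentiate under the integral, and we obtain
\[
\E S\geq0,\qquad\text{where}\quad S=\sum_B\partial_\tau^2\Big|_{\tau=0}\Bigl(p^\tau\log D^\tau+\frac1{D^\tau}\Bigr).
\]
At $\tau=0$ we have $\sum_B(\partial_\tau D^\tau)^2=4\bigl(D-\eps-(w\cdot\omega)^2\bigr)$ and $\sum_B\partial_\tau^2D^\tau=2(s-1)(1-w\cdot\omega)$. Therefore
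\[
S=S_1-S_2-2(s-5)D^{-2},
\]
where
\[
S_1=\sum_B\partial_\tau^2\big|_{\tau=0}\bigl(p^\tau\log D^\tau\bigr)+2(s-1)\frac{w\cdot\omega}{D^2},
\qquad
S_2=8\,\frac{\eps+(w\cdot\omega)^2}{D^3}\geq0 .
\]

Let $\bar S,\bar S_1,\bar S_2$ be the same expressions with $p=p_0$, $\eps=0$ and $u=\omega$. Since $D_0>0$ almost surely, \eqref{eq:C2} and Lemma \ref{lem:sphere} show that $S_1-\bar S_1$, $S_2-\bar S_2$ and $p/D-p_0/D_0$ tend to $0$ in probability. Because $|w|^2\le D\le A$, both $|S_1|$ and $p/D$ are at most $C'D^{-3/2}$, with $C'$ independent of $N$. They are thus uniformly integrable by \eqref{eq:virial}. Hence $\E S_1\to\E\bar S_1$, and
\[
\E D^{-2}=\E[p/D]\to\E[p_0/D_0]=\E D_0^{-2}+\E W .
\]
Applying Fatou's lemma to $S_2$, we conclude that
\begin{equation}\label{eq:final}
0\le\limsup_{N\to\infty}\E S\le\E\bar S-2(s-5)\,\E W .
\end{equation}

It remains to compute $\E\bar S$. With $f(t)=p_0\log D_0+1/D_0$,
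\[
\bar S=\sum_B\partial_\tau^2\big|_{\tau=0}f(e^{\tau B}\omega\cdot\omega')=(1-t^2)f''(t)-(s-1)tf'(t).
\]
So $(1-t^2)^{(s-3)/2}\bar S$ is the derivative of $(1-t^2)^{(s-1)/2}f'(t)$. The latter vanishes at $t=\pm1$, because $f'(t)=O((1-t)^{-2})$ and $s\geq6$. Thus $\E\bar S=0$, and \eqref{eq:final} contradicts $\E W>0$. For all large $N$, therefore, $J$ has no minimizer with $\eps>0$, and Theorem \ref{thm:counter} follows. \qed

\end{document}
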